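\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1.} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\cb}{\overline{c}}
\newcommand{\cu}{\underline{c}}
\newcommand{\xb}{\overline{x}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A first-order equation for the ratcheting of dividends\\ in a Brownian risk model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a company whose surplus is a Brownian motion with drift and whose
dividend rate is bounded and may never be lowered. Albrecher, Azcue and Muler
characterized the value function as a viscosity solution, and showed that
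threshold strategies are optimal for a finite set of rates and that curve
strategies are $\varepsilon$-optimal for an interval of rates. We derive all
three results from one scalar ordinary differential equation of first order and
one integral identity. The argument also gives an error bound that is linear in
the mesh size and, for every maximal dividend rate, a classical solution of the
Hamilton-Jacobi-Bellman equation and a smooth optimal curve.
\end{abstract}

\section{Introduction}

How a company should distribute its surplus in order to maximize the expected
discounted dividends until ruin is a question that goes back to de Finetti
\cite{dF}. For a Brownian surplus and a bounded dividend rate, the answer is to
pay the maximal rate above a certain level and nothing below it, see Asmussen and
Taksar \cite{AT}. Such a policy cuts the dividend again and again. The
\textit{ratcheting} constraint, studied for consumption by Dybvig \cite{Dy},
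forbids every cut. It turns the current rate into a second state variable.

Albrecher, B\"auerle and Bladt \cite{ABB} treated a single increase of the rate.
The general problem was taken up by Albrecher, Azcue and Muler, in \cite{AAM0} for
a compound Poisson surplus and in \cite{AAM} for a Brownian one. The main result
of \cite{AAM} has three parts: the value function is the unique viscosity solution
of a Hamilton-Jacobi-Bellman (HJB) equation, threshold strategies are optimal when
there are finitely many rates, and curve strategies are $\varepsilon$-optimal when
the rates fill an interval. The proof goes through dynamic programming, doubling
of variables with the Crandall-Ishii lemma, and a stability argument for viscosity
supersolutions. It is also conjectured there that a certain non-decreasing curve
is exactly optimal. Guan and Xu \cite{GX} later constructed a strong solution of
the HJB equation and a smooth increasing optimal curve, assuming that the maximal
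rate does not exceed the drift. Guan, Fan and Xu \cite{GFX} obtained a strong
solution and an optimal strategy under a drawdown constraint, which contains
ratcheting as a special case. Both papers approximate the problem by systems of
obstacle problems and pass to the limit by means of uniform Sobolev estimates.

In this paper we give a proof that needs none of this machinery. Let $P(x,y,c)$ be
the slope at $x$ of the solution of the linear equation for the constant rate $c$
that passes through $(0,0)$ and $(x,y)$. This is an explicit function. We show
that for each fixed $c$ the value function solves
\[
\partial_xV(x,c)=\min\{P(x,V(x,c),d): d\ge c\text{ an admissible rate}\}.
\]
The Picard-Lindel\"of theorem thus produces the candidate in one step, for finite
sets and intervals alike. The threshold structure comes from the fact that the
integral of a non-negative function is non-decreasing. For an interval of rates
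the candidate is smooth enough to serve as a test function, which makes viscosity
uniqueness a matter of a few lines. We use only calculus, the basic theory of
ordinary differential equations and It\^o's formula, and no result of the papers
above.

Several ingredients have earlier sources. The family $g_c+Ah_c$ below, the
identity \eqref{change} and the role of the slope $1$ are taken from \cite{AAM}. A
weak form of the single crossing of that slope, and the description of the optimal
rate through the running maximum of the surplus, appear in \cite{GX}. Using the
running maximum as the time variable of a first-order control problem is known
from taxation and draw-down problems, see Wang and Zhang \cite{WZ} and Avram and
Goreac \cite{AG}. The proof of \eqref{mlr} is the classical monotone likelihood
ratio argument, cf.\ Karlin \cite{Ka}. To our knowledge, the reduction of the
ratcheting problem to the equation above is new.

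Section \ref{sec:model} describes the model, states the theorem and proves two
short lemmas. Section \ref{sec:hjb} solves the first-order equation and, through
it, the HJB equations. Section \ref{sec:opt} identifies the solution with the
value function and gives the optimal strategies and the error bound. Section
\ref{sec:con} contains some closing comments.

\section{Model and basic results}\label{sec:model}

Fix $\mu,\sigma,q>0$ and a standard Brownian motion $B$ with its augmented
filtration. The set of rates $S\subset[0,\infty)$ is either finite or a closed
interval $[\cu,\cb]$ with $\cu<\cb$. In both cases $\cb=\max S>0$, and no relation
between $\cb$ and $\mu$ is assumed. For $x\ge0$ and $c\in S$, let $\Pi^S_{x,c}$
consist of the adapted, right-continuous, non-decreasing processes $C$ with values
in $S\cap[c,\cb]$; we put $C_{0^-}=c$. The surplus and the ruin time are
\[
X_t=x+\int_0^t(\mu-C_s)\,ds+\sigma B_t,\qquad \tau=\inf\{t\ge0:X_t<0\},
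\]
and the problem is to find
\[
V^S(x,c)=\sup_{C\in\Pi^S_{x,c}}J(x;C),\qquad\text{where}\quad
J(x;C)=\E\int_0^\tau e^{-qt}C_t\,dt .
\]

Two kinds of strategies will appear. Take rates $c_1<\dots<c_n=\cb$ and levels
$z(c_i)\in[0,\infty)$ for $i<n$. The \textit{threshold strategy} keeps a current
rate in $[c_i,c_{i+1})$ until the surplus is at least $z(c_i)$, and then raises it
to $c_{i+1}$. Several such steps may occur at one instant. We write $W^z(x,c)$ for
its value. The rule makes sense for every initial rate $c\in[c_1,c_n]$, and it is
then the strategy which \cite{AAM} associates with the step curve
$\sum_i z(c_i)I_{[c_i,c_{i+1})}$. Next, a non-decreasing Lipschitz function
$\gamma:[0,\infty)\to[\cu,\cb]$ defines the \textit{curve strategy}
\begin{equation}\label{curve}
C_t=\max\Big\{c,\ \gamma\big(\max_{s\le t}X_s\big)\Big\}.
\end{equation}
The resulting drift is Lipschitz in the path of $X$ for the supremum norm, so
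Picard iteration gives a unique adapted solution.

Write $a=\sigma^2/2$ and $\cL^cf=af''+(\mu-c)f'-qf+c$, with derivatives taken in
$x$. Then
\begin{equation}\label{change}
\cL^cf=\cL^df+(d-c)(f'-1).
\end{equation}
The characteristic roots
$\theta_{1,2}(c)=\big(c-\mu\pm\sqrt{(c-\mu)^2+2q\sigma^2}\big)/\sigma^2$ satisfy
$\theta_2<0<\theta_1$ and $\theta_1',\theta_2'>0$. Put
\[
g_c(x)=\frac cq\big(1-e^{\theta_2x}\big),\qquad
h_c(x)=e^{\theta_1x}-e^{\theta_2x},\qquad
k_c(x)=e^{(\mu-c)x/a}h_c(x)=e^{-\theta_2x}-e^{-\theta_1x},
\]
and $g=g_{\cb}$. These functions vanish at $0$ and, apart from $g_0\equiv0$, have
positive derivatives.

For $S=[\cu,\cb]$ the HJB equation and its boundary conditions are
\begin{gather}
\max\{\cL^cu,\ \partial_cu\}=0\quad\text{in }(0,\infty)\times[\cu,\cb),\label{hjb}\\
u(0,c)=0,\qquad u(x,\cb)=g(x).\label{bc}
\end{gather}
For $S=\{c_1<\dots<c_n\}$ one has $u_n=g$ and, for $i=n-1,\dots,1$,
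\begin{equation}\label{hjbf}
\max\{\cL^{c_i}u_i,\ u_{i+1}-u_i\}=0\quad\text{in }(0,\infty),\qquad u_i(0)=0.
\end{equation}
We call $u$ \textit{(2,1)-differentiable} if $u$, $\partial_xu$, $\partial_{xx}u$
and $\partial_cu$ are continuous. A continuous $u$ is a \textit{viscosity
subsolution} of \eqref{hjb} if $\max\{\cL^c\varphi,\partial_c\varphi\}\ge0$ at
each point of $(0,\infty)\times[\cu,\cb)$ where a (2,1)-differentiable $\varphi$
touches $u$ locally from above. For a \textit{supersolution}, $\varphi$ touches
from below and the inequality is reversed, and a \textit{solution} is both. The
definitions for \eqref{hjbf} are the same, with $C^2$ test functions in place of
$u_i$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] If $S=[\cu,\cb]$, then $V^S$ is the unique bounded continuous viscosity
solution of \eqref{hjb}--\eqref{bc}. It is (2,1)-differentiable, Lipschitz and
increasing in $x$, and it tends to $\cb/q$ as $x\to\infty$.
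\item[(b)] If $S$ is finite, there is a threshold function $z$ with $W^z=V^S$ on
$[0,\infty)\times S$. The functions $V^S(\cdot,c_i)$ are the unique bounded
continuous viscosity solutions of \eqref{hjbf}.
\item[(c)] Let $S=\{\cu=c_1<\dots<c_n=\cb\}$ have mesh size
$\delta=\max_i(c_{i+1}-c_i)$, and let $z$ be as in (b). Then
\[
0\le V^{[\cu,\cb]}-W^z\le K\delta/q\qquad\text{on }[0,\infty)\times[\cu,\cb],
\]
where $K$ depends only on $\mu,\sigma,q$ and $\cb$.
\item[(d)] If $S=[\cu,\cb]$, a curve strategy \eqref{curve} is optimal for all
$(x,c)$.
\end{enumerate}
\end{theorem}

Parts (a)--(c) are the results of \cite{AAM} described in the introduction, with
the smoothness in (a) and the rate in (c) added. Since $V^{[\cu,\cb]}$ is
Lipschitz, (c) also contains the uniform convergence of the discrete value
functions to the continuous one.

\begin{remark}\normalfont
The condition $u(\cdot,\cb)=g$ is recorded for the value function in \cite{AAM},
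but the uniqueness statement there (Theorem 3.3 of the December 2020 version) does
not list it. It cannot be omitted. For every large $\lambda$, the function
$u(x,c)=\frac{\cb}{q}(1-e^{-\lambda x})$ satisfies $\partial_cu=0$ and
\[
\cL^cu=\frac{\cb}{q}e^{-\lambda x}\big(-a\lambda^2+(\mu-c)\lambda+q\big)+c-\cb\le0,
\]
so it solves \eqref{hjb} and increases from $0$ to $\cb/q$. On the other hand,
boundedness in (a) is weaker than the monotonicity and the limit at infinity that
are required in \cite{AAM}.
\end{remark}

By a \textit{$c$-solution} we mean a solution of $\cL^cf=0$ with $f(0)=0$, that
is, a function $g_c+Ah_c$ with $A\in\mathbb R$. For $x>0$ exactly one of them
passes through $(x,y)$, and its slope there is
\[
P(x,y,c)=g_c'(x)+\big(y-g_c(x)\big)\frac{h_c'(x)}{h_c(x)} .
\]
We compare the slope of a $C^1$ function $f$ with this one by means of
\[
\cG^cf(x)=a\,k_c(x)\big[P(x,f(x),c)-f'(x)\big].
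\]

\begin{lemma}\label{green}
Wherever $f''$ exists, $(\cG^cf)'=-k_c\,\cL^cf$. Suppose that $f'$ is Lipschitz on
$[0,x]$, that $f(0)=0$, and that $\cL^{\gamma(y)}f(y)=0$ a.e.\ for a bounded
measurable $\gamma$. Then, for every $c$,
\begin{equation}\label{key}
\cG^cf(x)=\int_0^xk_c(y)\,\big(\gamma(y)-c\big)\big(1-f'(y)\big)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
With $w=f-g_c$ we have $\cG^cf=ae^{(\mu-c)x/a}(wh_c'-w'h_c)$. Since
$ah_c''+(\mu-c)h_c'=qh_c$, the derivative is
$-k_c\,(aw''+(\mu-c)w'-qw)=-k_c\,\cL^cf$. If $f(0)=0$, then $\cG^cf(0^+)=0$. Now
integrate and use \eqref{change} with $d=\gamma(y)$.
\end{proof}

\begin{lemma}\label{cross}
Let $f$ satisfy the assumptions for \eqref{key}. If $f$ is strictly increasing and
$f'(x)<1$, then there is a $y^*\in[0,x)$ such that $f'>1$ on $(0,y^*)$ and $f'<1$
on $(y^*,x]$.
\end{lemma}

\begin{proof}
The equation reads $af''+(\mu-\gamma)(f'-1)=qf-\mu$. So, with
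$E(y)=\exp\int_0^y(\mu-\gamma(s))/a\,ds$,
\[
a\,\big(E\,(f'-1)\big)'=E\,(qf-\mu)\quad\text{a.e.}
\]
Hence $E\,(f'-1)$ decreases strictly as long as $f<\mu/q$, and increases
afterwards. As it ends at a negative value, it is negative on the whole increasing
part. The claim follows.
\end{proof}

\section{Hamilton-Jacobi-Bellman equations}\label{sec:hjb}

Let $T\subset[0,\cb]$ be a compact set containing $\cb$, and put $c_0=\min T$ and
$\xb=\cb/q$. Consider
\begin{equation}\label{ode}
F'(x)=\min_{c\in T}P(x,F(x),c),\qquad F(\xb)=g(\xb).
\end{equation}
The right-hand side is continuous, and it is globally Lipschitz in $F$, uniformly
for $x$ in compact subsets of $(0,\infty)$. So there is a unique solution $F=F_T$
on $(0,\infty)$. Let $\gamma(x)$ be the largest minimizer in \eqref{ode}. It is
upper semicontinuous, hence measurable. With $G(x,c)=\cG^cF(x)$, the equation says
that
\begin{equation}\label{pos}
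G(x,c)\ge0\ \text{ for }c\in T,\quad\text{with equality exactly when $c$ is a
minimizer at $x$.}
\end{equation}

The idea behind \eqref{ode}, which the proofs do not use, is the following. If the
rate is changed only at record levels of the surplus, then below a record $x$ the
value is a $c$-solution, and the value $F$ at record levels is the envelope of
these solutions. Since $F$ is known for large $x$, we make it largest by making
its slope smallest.

\begin{proposition}\label{basic}
\begin{enumerate}
\item[(i)] On $[\xb,\infty)$ we have $F=g$, and $\cb$ is the only minimizer.
\item[(ii)] $F$ extends to $[0,\infty)$ with $F(0)=0$ and $F'$ Lipschitz, and
$\cL^{\gamma(x)}F(x)=0$ a.e. Also $|F'|\le K$, where $K\ge1$ depends only on
$\mu,\sigma,q$ and $\cb$.
\item[(iii)] $F\ge g$ and $F$ is strictly increasing. For $c\in T$ and $x>0$, the
$c$-solution through $(x,F(x))$ is strictly increasing too.
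\item[(iv)] There is an $x^*\ge0$ with $F'>1$ on $(0,x^*)$ and $F'<1$ on
$(x^*,\infty)$. Moreover $\gamma=c_0$ a.e.\ on $(0,x^*)$, and $\cL^{c_0}F\le0$
a.e.\ on $(0,\infty)$.
\item[(v)] There is a $z\in[0,\infty]$, finite if $c_0<\cb$, such that $c_0$ is a
minimizer at $x>0$ if and only if $x\le z$. On $[0,z)$, $F$ is a $c_0$-solution.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $c<\cb$ and $x\ge\xb$. Both $k_c$ and $1-g'$ are increasing, so
\eqref{key} and Chebyshev's integral inequality give
\[
\cG^cg(x)=(\cb-c)\int_0^xk_c\,(1-g')\,dy\ \ge\
(\cb-c)\,\frac{x-g(x)}{x}\int_0^xk_c\,dy>0,
\]
because $g<\xb$. As $\cG^{\cb}g=0$, the function $g$ solves \eqref{ode} on
$[\xb,\infty)$.

(ii) Being a minimum of uniformly locally Lipschitz functions, $F'$ is locally
Lipschitz on $(0,\infty)$. Fix a point $x$ where $F''$ exists. By \eqref{pos},
$y\mapsto G(y,\gamma(x))$ has a minimum at $y=x$, so $\cL^{\gamma(x)}F(x)=0$ by
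Lemma \ref{green}. This is a linear equation for $F$, and neither the bounds on
its coefficients nor the data at $\xb$ depend on $T$. Gronwall's inequality
therefore bounds $F$, $F'$ and $F''$ on $(0,\xb]$ independently of $T$. Finally,
$F=g_c+(F'-g_c')h_c/h_c'$ at $x$ for $c=\gamma(x)$. As $x\downarrow0$, both $g_c$
and $h_c/h_c'$ tend to $0$ uniformly in $c\in T$, so $F(0)=0$.

(iii) For $c\in T$, the function $(F-g_c)/h_c$ has derivative
$(F'-P(x,F,c))/h_c\le0$ and tends to $0$ at infinity. Hence $F\ge g_c$, and in
particular $F\ge g>0$ on $(0,\infty)$. So the $c$-solution through $(x,F(x))$ is a
non-zero function $g_c+Ah_c$ with $A\ge0$, and its derivative is positive. Taking
$c=\gamma(x)$ gives $F'(x)>0$.

(iv) Since $F'=g'<1$ for large $x$, Lemma \ref{cross} provides $x^*$. By
\eqref{key} and \eqref{pos},
\begin{equation}\label{G0}
0\le G(x,c_0)=\int_0^xk_{c_0}\,(\gamma-c_0)(1-F')\,dy .
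\end{equation}
On $(0,x^*)$ the integrand is non-positive, so it vanishes a.e.\ there, which
means $\gamma=c_0$ a.e. On $(x^*,\infty)$ it is non-negative. Thus
$\cL^{c_0}F=-(\gamma-c_0)(1-F')\le0$ a.e.

(v) We have just seen that the integrand in \eqref{G0} is non-negative a.e. So
$G(\cdot,c_0)$ is non-decreasing, and its zeros form an initial interval. By (i)
this interval is bounded if $c_0<\cb$. On it $F'=P(x,F,c_0)$, so
$(F-g_{c_0})/h_{c_0}$ is constant.
\end{proof}

Our candidate for $V^S$ is
\[
U(x,c)=F_{S\cap[c,\cb]}(x),\qquad x\ge0,\ c\in S,
\]
and we write $z(c)$ for the level $z$ that belongs to $T=S\cap[c,\cb]$. Shrinking
$T$ increases the right-hand side of \eqref{ode}. By the comparison theorem for
scalar differential equations, applied backwards from $\xb$, it decreases $F_T$.
Together with Proposition \ref{basic} this gives
\begin{equation}\label{super}
\begin{gathered}
U\text{ is non-increasing in }c,\qquad \cL^cU(\cdot,c)\le0\ \text{a.e.},\qquad
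0\le\partial_xU\le K,\\
U(0,c)=0,\qquad U(x,c)=g(x)\ \text{ if }x\ge\xb\text{ or }c=\cb .
\end{gathered}
\end{equation}

\subsection{The equation for closed intervals}

In this subsection $S=[\cu,\cb]$, and $F$, $\gamma$, $G$ and $x^*$ refer to $T=S$.
Inserting $-q/\cb$ into the characteristic polynomial shows that $g'(0)\le1$ if
and only if $2\mu\cb\le q\sigma^2$. In that case \eqref{key} gives $\cG^cg>0$ on
$(0,\infty)$ for $c<\cb$. Hence $U=g$ and $\gamma\equiv\cb$, and we put
$\zeta\equiv0$. In the other case the minimizer itself is the curve we are looking
for.

\begin{proposition}\label{smooth}
If $2\mu\cb>q\sigma^2$, there are $0<x_1<x_2\le\xb$ such that $\gamma=\cu$ on
$(0,x_1]$, $\gamma=\cb$ on $[x_2,\infty)$, and $\gamma:[x_1,x_2]\to S$ is an
increasing $C^\infty$ diffeomorphism. We denote its inverse by $\zeta$.
\end{proposition}

\begin{proof}
Since $F\ge g$, we have $F'(0)\ge g'(0)>1$ and so $x^*>0$. For $0<x\le x^*$,
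\eqref{key} reads $G(x,c)=(c-\cu)\int_0^xk_c\,(F'-1)\,dy$. So $\cu$ is the only
minimizer there, and $\partial_cG(x,\cu)>0$.

Fix $x>x^*$, put $d=\gamma(x)$, and let $f$ be the $d$-solution through
$(x,F(x))$. Then $f'(x)=F'(x)<1$, and \eqref{key} applied to $f$ gives
\[
G(x,c)=\cG^cf(x)=(d-c)I(c),\qquad I(c)=\int_0^xk_c\,(1-f')\,dy .
\]
We claim that
\begin{equation}\label{mlr}
I(c)=0\quad\text{implies}\quad I'(c)<0.
\end{equation}
Indeed, with $\Delta=\theta_1-\theta_2$, the function
\[
\ell(y)=\partial_c\log k_c(y)
=\theta_1'\,\frac{y}{e^{\Delta y}-1}-\theta_2'\,\frac{y}{1-e^{-\Delta y}}
\]
is strictly decreasing, as the first fraction decreases and the second increases.
Take the point $y^*$ that Lemma \ref{cross} provides for $f$. If $I(c)=0$, then
$y^*>0$ and
\[
I'(c)=\int_0^x\big(\ell(y)-\ell(y^*)\big)\,k_c(y)\,\big(1-f'(y)\big)\,dy<0 .
\]

This has two consequences. First, a minimizer $c<d$ would have $I(c)=0$, and
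$G(x,\cdot)$ would be negative just to the right of $c$, contrary to \eqref{pos}.
So the minimizer is unique at every point. Hence $\gamma$ is continuous, and $F$
is $C^2$ by Proposition \ref{basic}(ii). Second, if $\partial_cG(x,d)=-I(d)$
vanishes, then $\partial_{cc}G(x,d)=-2I'(d)>0$.

On the open set $O=\{\cu<\gamma<\cb\}$ we have $\partial_cG(x,\gamma(x))=0$. By
continuity this holds on the closure of $O$, which therefore lies in
$(x^*,\infty)$. Since $\partial_xG=k_c\,(\gamma-c)(1-F')$, the implicit function
theorem gives
\begin{equation}\label{slope}
\gamma'(x)=\frac{k_{\gamma(x)}(x)\,\big(1-F'(x)\big)}{\partial_{cc}G(x,\gamma(x))}
\qquad\text{on }O,
\end{equation}
and the right-hand side is continuous and positive on the closure of $O$. Thus
$\gamma$ crosses no level of $(\cu,\cb)$ downwards. So it is non-decreasing, $O$
is an interval $(x_1,x_2)$, and $\gamma$ is a $C^1$ diffeomorphism of $[x_1,x_2]$
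onto $S$. If $\gamma$ is $C^m$ on $[x_1,x_2]$, then $F$ is $C^{m+2}$ there, and
$\gamma$ is $C^{m+1}$ by \eqref{slope}.
\end{proof}

\begin{proposition}\label{classical}
$U$ is (2,1)-differentiable and solves \eqref{hjb}--\eqref{bc} in the classical
sense. More precisely, $\cL^cU=0$ if $0<x\le\zeta(c)$ or $c=\cb$, and
$\partial_cU=0$ if $x\ge\zeta(c)$.
\end{proposition}

\begin{proof}
The case $U=g$ follows from \eqref{super}, so let $2\mu\cb>q\sigma^2$. For
$x\ge\zeta(c)$ we have $\gamma(x)\ge c$. So on this half-line $F$ also solves
\eqref{ode} for $T=[c,\cb]$, and $U(x,c)=F(x)$ by uniqueness. At $x=\zeta(c)$ the
minimizer is $c$. By Proposition \ref{basic}(v), $U(\cdot,c)$ then coincides on
$[0,\zeta(c)]$ with the $c$-solution
\[
H(x,c)=g_c(x)+A(c)h_c(x),\qquad A(c)=\frac{F-g_c}{h_c}\big(\zeta(c)\big),
\]
which is smooth in $(x,c)$. On the curve $x=\zeta(c)$ we have $H=F$ and
$\partial_xH=F'$. There $\cL^cH=0=\cL^cF$, so $\partial_{xx}H=F''$ as well.
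Differentiating $H(\zeta(c),c)=F(\zeta(c))$ gives $\partial_cH=0$ on the curve.
Hence $H$ and $F$ fit together to a (2,1)-differentiable function. The remaining
inequalities and the boundary values are in \eqref{super}.
\end{proof}

A classical solution is a viscosity solution. This includes the edge $c=\cu$,
where a test function from above has $\partial_c\varphi\ge\partial_cU$ and one
from below has $\partial_c\varphi\le\partial_cU$. For uniqueness, we use $U$
itself to build a test function.

\begin{proposition}\label{unique}
Let $u$ be bounded and continuous on $[0,\infty)\times S$ and satisfy \eqref{bc}.
If $u$ is a viscosity subsolution of \eqref{hjb}, then $u\le U$. If it is a
supersolution, then $u\ge U$.
\end{proposition}

\begin{proof}
The positive function $\phi(x,c)=x+\cb-c+1+\mu/q$ satisfies $\partial_c\phi<0$ and
$\cL^c\phi-c=\mu-c-q\phi<0$. So adding $\varepsilon\phi+m$ to $U$, with
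$\varepsilon,m>0$, strictly lowers both terms in \eqref{hjb}, and subtracting it
strictly raises both.

Suppose that a subsolution $u$ exceeds $U$ somewhere. For small $\varepsilon$, the
function $u-U-\varepsilon\phi$ attains a maximum $m>0$, and by \eqref{bc} it does
so at a point with $x>0$ and $c<\cb$. There $\varphi=U+\varepsilon\phi+m$ touches
$u$ from above, while $\max\{\cL^c\varphi,\partial_c\varphi\}<0$. This is a
contradiction. For a supersolution, take the maximum $m$ of $U-u-\varepsilon\phi$
and $\varphi=U-\varepsilon\phi-m$.
\end{proof}

\subsection{The equation for finite sets}

Now let $S=\{c_1<\dots<c_n\}$ and write $U_i=U(\cdot,c_i)$.

\begin{proposition}\label{finite}
For $i<n$,
\begin{equation}\label{thr}
\cL^{c_i}U_i=0\ \text{ on }[0,z(c_i)),\qquad
U_i=U_{i+1}\ \text{ on }[z(c_i),\infty).
\end{equation}
The functions $U_i$ are $C^1$ and piecewise $C^2$, and they are the unique bounded
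continuous viscosity solutions of \eqref{hjbf}.
\end{proposition}

\begin{proof}
The first identity is Proposition \ref{basic}(v). Beyond $z(c_i)$ the rate $c_i$
is not a minimizer, so $U_i$ and $U_{i+1}$ solve the same equation \eqref{ode}
there. They agree for large $x$, and the second identity follows. By induction,
$U_i$ consists of finitely many smooth pieces.

By \eqref{thr}, $U_i$ is a subsolution. It is a supersolution by \eqref{super},
because a test function from below has $\varphi''(x)\le U_i''(x^\pm)$. For
uniqueness, assume inductively that $u_{i+1}=U_{i+1}$ and repeat the proof of
Proposition \ref{unique} with $\phi(\cdot,c_i)$. Only a touching point $x$ at
which $U_i''$ jumps needs attention, and such a point has $x\ge z(c_i)$. There we
replace $\varphi$ by a parabola with the same value and slope. For a subsolution,
take its second derivative slightly larger than $\max\varphi''(x^\pm)$; both terms
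in \eqref{hjbf} stay negative. For a supersolution, any parabola touching from
below gives the contradiction, since $\varphi(x)<U_i(x)=U_{i+1}(x)$.
\end{proof}

\section{The optimal strategies}\label{sec:opt}

It remains to show that $U=V^S$. In both cases we apply It\^o's formula up to
$t\wedge\tau$, take expectations and let $t\to\infty$. The stochastic integral has
mean zero because $\partial_xU$ is bounded. The terminal term disappears because
$U$ is bounded and $U(0,\cdot)=0$.

\subsection{Threshold strategies for finite sets and their convergence}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
Let $U$ and $z$ belong to $S=\{c_1<\dots<c_n\}$. For $c\in[c_1,c_n]$, let
$\lfloor c\rfloor$ be the largest element of $S$ not exceeding $c$. Take any
$C\in\Pi^{[c_1,c_n]}_{x,c}$. The process $D_t=\lfloor C_t\rfloor$ is
right-continuous and has at most $n-1$ jumps. Between them we apply It\^o's
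formula, which is valid for $C^1$ and piecewise $C^2$ functions, to
$e^{-qt}U(X_t,D_t)$. With \eqref{change} we obtain
\begin{multline*}
J(x;C)=U(x,\lfloor c\rfloor)+R(C)\\
+\E\Big[\int_0^\tau e^{-qt}\cL^{D_t}U(X_t,D_t)\,dt
+\sum_{0\le t<\tau}e^{-qt}\big(U(X_t,D_t)-U(X_t,D_{t^-})\big)\Big],
\end{multline*}
where
\[
R(C)=\E\int_0^\tau e^{-qt}(C_t-D_t)\big(1-\partial_xU(X_t,D_t)\big)\,dt .
\]
The term in square brackets is non-positive by \eqref{super}, and it vanishes for
the threshold strategy by \eqref{thr}.

If $c\in S$ and $C$ takes values in $S$, then $R(C)=0$. Hence
$V^S\le U=W^z\le V^S$ on $[0,\infty)\times S$, which together with Proposition
\ref{finite} proves (b).

In general $0\le C_t-D_t\le\delta$ and $0\le\partial_xU\le K$, so
$(1-K)\delta/q\le R(C)\le\delta/q$. Therefore
\[
U(x,\lfloor c\rfloor)-\frac{(K-1)\delta}{q}\ \le\ W^z(x,c)\ \le\
V^{[c_1,c_n]}(x,c)\ \le\ U(x,\lfloor c\rfloor)+\frac{\delta}{q},
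\]
which proves (c). The only property of $z$ used here is \eqref{thr}, and every
threshold function whose value on $[0,\infty)\times S$ is $U$ has this property.
\end{proof}

\subsection{The optimal curve strategy for a closed interval}

\begin{proof}[Proof of Theorem \ref{main}(a) and (d)]
Let $S=[\cu,\cb]$, and let $C\in\Pi^S_{x,c}$ have continuous part $C^{co}$. As $U$
is (2,1)-differentiable, It\^o's formula gives
\begin{multline*}
J(x;C)=U(x,c)+\E\Big[\int_0^\tau e^{-qt}\cL^{C_t}U(X_t,C_t)\,dt
+\int_0^\tau e^{-qt}\partial_cU(X_t,C_t)\,dC^{co}_t\\
+\sum_{0\le t<\tau}e^{-qt}\big(U(X_t,C_t)-U(X_t,C_{t^-})\big)\Big].
\end{multline*}
All three terms are non-positive, so $V^S\le U$.

The minimizer $\gamma$, extended to $0$ by continuity, is non-decreasing and
Lipschitz by Proposition \ref{smooth} (or constant), so we may take for $C$ its
curve strategy \eqref{curve}. This strategy has three properties. At all times
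$X_t\le\zeta(C_t)$ or $C_t=\cb$. After time $0$ the rate is continuous and grows
only when $X_t=\zeta(C_t)$. A jump at time $0$ passes only through rates $d$ with
$\zeta(d)\le x$. By Proposition \ref{classical} all three terms vanish, so
$J(x;C)=U(x,c)=V^S(x,c)$. This proves (d).

Part (a) now follows from Propositions \ref{basic}, \ref{classical} and
\ref{unique}. For the Lipschitz property, note that $0\le\partial_xU\le K$, and
that $\partial_cU$ is continuous and vanishes for $x\ge\xb$.
\end{proof}

\begin{remark}\normalfont
For $2\mu\cb>q\sigma^2$, the curve $\zeta$ is the one conjectured to be optimal in
\cite{AAM}. In the notation of that paper, $b_0=-\partial_cg_c/h_c$ and
$b_1=-\partial_ch_c/h_c$, so that $\partial_cH=h_c\,(A'-b_0-b_1A)$. On the curve
$\partial_cH=0$. Differentiating $\partial_xH=F'$ along the curve gives
$\partial_{cx}H=0$, and differentiating $\cL^cH=0$ in $c$ then gives
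$a\,\partial_{cxx}H=F'-1\ne0$. So at $(\zeta(c),c)$,
\[
A'=b_0+b_1A,\qquad \partial_xb_0+A\,\partial_xb_1=0,\qquad
\partial_{xx}b_0+A\,\partial_{xx}b_1\ne0 .
\]
Differentiating the second relation yields the differential equation for $\zeta$
in \cite{AAM}, and $A(\cb)=0$ yields its boundary condition.
\end{remark}

\section{Conclusion}\label{sec:con}

We have solved the two-dimensional ratcheting problem through the scalar equation
\eqref{ode}. The set of admissible rates enters only as the range of a minimum, so
one construction covers finite sets and intervals. No monotonicity is imposed on
the minimizer; the threshold structure and the increasing curve both come out of
the identity \eqref{key}. The sign of $\mu-\cb$ plays no role. Continuity of the
surplus is essential, since it makes the solutions for a constant rate a
one-parameter family and rules out overshoots of record levels. The second of
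these features persists for spectrally negative L\'evy processes, and it would be
interesting to know for which of them Lemma \ref{cross} has a counterpart.

\end{document}
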